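\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Kummer surfaces and moduli of nodal curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the universal Severi variety of nodal curves of geometric genus $g$ in the primitive linear system of polarized $K3$ surfaces, and its moduli map to $\M_g$. We bound the rank of this map from below by linear algebra on the components of a union of smooth rational curves. Applied to two explicit curves on Kummer surfaces, the bound gives a short proof of results of Ciliberto--Flamini--Galati--Knutsen and of Kemeny: on some component, the map is generically finite if $g\geqslant 15$ and dominant if $g\leqslant 7$. The proof covers $g=8$ as well.
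\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal K_p$ be the moduli stack of pairs $(S,H)$, where $S$ is a $K3$ surface and $H$ is a primitive ample line bundle with $H^2=2p-2\geqslant 2$. Fix $\delta\in\{0,\ldots,p\}$ and put $g:=p-\delta$. The \emph{universal Severi variety} $\V_{1,\delta}$ over $\mathcal K_p$ parametrizes the irreducible curves in the systems $|H|$ whose singularities are exactly $\delta$ nodes. It is smooth of pure dimension $19+g$ (cf.\ \cite{Ta,fkps}). Normalization defines the \emph{moduli map}
\[
\psi:\V_{1,\delta}\longrightarrow \M_g .
\]
A comparison of dimensions suggests dominance for $g\leqslant 11$ and generic finiteness for $g\geqslant 11$. The case $\delta=0$ goes back to Mori and Mukai \cite{MM,Mu}, and nodal curves with $p\leqslant 11$ are treated in \cite{fkps}. This note proves the following statement, in which $p$ is arbitrary.

\begin{thm}\label{thm:main}
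Let $p\geqslant 2$, $0\leqslant\delta\leqslant p$ and $g=p-\delta$.
\begin{itemize}
\item[(a)] If $g\geqslant 15$, then $\psi$ is generically finite onto its image on some component of $\V_{1,\delta}$.
\item[(b)] If $g\leqslant 8$, then some component of $\V_{1,\delta}$ dominates $\M_g$.
\end{itemize}
\end{thm}

Part (a) is due to Ciliberto, Flamini, Galati and Knutsen \cite{cfgk1} and, independently, to Kemeny \cite{Ke}, who has better bounds for most $p$. Part (b) is proved for $g\leqslant 7$ in \cite{cfgk1}. These two results form \cite[Thm.~1.1]{cfgk2}.

Kemeny's argument rests on Mukai's reconstruction of a $K3$ surface from a curve of genus $11$, and on a study of special Picard lattices. In \cite{cfgk1} and \cite{cfgk2} the surface degenerates to a union of two scrolls. The former paper analyzes the fibres of the limit moduli map. The latter establishes a general criterion for the vanishing of the cohomology of twisted $1$-forms, by means of the log complex, and verifies it on the scrolls.

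Here the surface stays smooth and only the curve degenerates, to a nodal union of smooth rational curves. A deformation that does not change the stable model must keep this curve broken into many rational pieces. Their classes remain algebraic, and each independent class imposes one condition on the $20$ moduli of the surface. As rational curves do not move on a $K3$ surface, $\rho$ independent classes give a fibre of dimension at most $20-\rho$. So $\rho=20$ implies generic finiteness, and $\rho=2g-2$ implies dominance. This is made precise in \S\ref{S:criterion}. In \S\S\ref{S:kummer} and \ref{S:proof} we find the required curves on the Kummer surface of $E\times E$, where $E$ is an elliptic curve with complex multiplication. The verification takes place in the affine plane over $\FF_4$.

The method descends from the Bogomolov--Mumford construction of rational curves, as presented in \cite[Appendix]{MM} (see also \cite[Ch.~13]{Hu} and \cite{BHT}). From there we take the count of conditions imposed by the components of a reducible curve, and the use of the graph of an isogeny on a Kummer surface to reach every degree. Bounding a single fibre over the boundary of $\overline{\M}_g$ is also the strategy of \cite{cfgk1,Ke}; a related argument on a fixed surface is in \cite{CG}. Trivalent unions of rational curves occur as limits of $K3$ curves in \cite{clm}.

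\subsection*{Terminology and conventions}
We work over $\mathbb C$. The \emph{genus} of a connected graph is its first Betti number. For a connected nodal curve with rational components, the arithmetic genus is the genus of the dual graph. We use freely the basic properties of families of nodal curves and of their stable models \cite[Ch.~X]{ACG}. On $K3$ surfaces we need two standard facts (cf.\ \cite[Chs.~6 and 13]{Hu}).
\begin{itemize}
\item[(K1)] A $K3$ surface $S$ has a deformation over a $20$-dimensional ball $U$ that is universal at every point. By the local Torelli theorem, the locus $U_\Lambda$ on which the classes of a subgroup $\Lambda\subseteq\Pic(S)$ remain algebraic is smooth of dimension $20-\rk\Lambda$ near the origin. The line bundles in $\Lambda$ extend over $U_\Lambda$. If $H$ is primitive and $H^2>0$, the very general surface over $U_{\ZZ H}$ has Picard group $\ZZ H$.
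\item[(K2)] A projective $K3$ surface contains at most countably many rational curves.
\end{itemize}

\section{Unions of rational curves and the moduli map}\label{S:criterion}

The aim of this section is Proposition \ref{prop:criterion}, which reduces Theorem \ref{thm:main} to the construction of suitable reducible curves.

\subsection{Partial smoothings}

\begin{definition}
A \emph{configuration of type $(p,g)$} is a triple $(S,D,Z)$ such that:
\begin{itemize}
\item[(i)] $S$ is a projective $K3$ surface, and $D\subset S$ is a nodal curve of arithmetic genus $p\geqslant2$ whose components are smooth and rational;
\item[(ii)] $H:=\OO_S(D)$ is primitive;
\item[(iii)] $Z$ is a set of $\delta=p-g$ nodes of $D$, and the normalization $C$ of $D$ at $Z$ is connected.
\end{itemize}
\end{definition}

We do not ask $H$ to be ample. Fix a configuration and set $B:=U_{\ZZ H}$. Since $D$ is reduced and connected, $h^1(H)=h^1(\OO_S(-D))=0$; also $h^2(H)=0$. Hence, after shrinking $B$, the linear systems deforming $|H|$ form a $\mathbb P^p$-bundle $P\to B$. A point $w\in P$ gives a surface $S_w$ and a curve $D_w\in|H_w|$. Let $o\in P$ be the point corresponding to $D$.

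Near a node $z$ of $D$, the universal curve has an equation $xy=t_z$, with $t_z$ a holomorphic function near $o$. In a small neighbourhood of $o$, define
\[
W:=\{t_z=0 \text{ for all } z\in Z\}\subseteq P .
\]
Normalizing along these $\delta$ nodes gives a family of connected nodal curves $C_w$, $w\in W$, of arithmetic genus $g$, with $C_o=C$. The next lemma is the usual regularity of Severi varieties on $K3$ surfaces (cf.\ \cite{Ta}).

\begin{lemma}\label{lem:smoothing}
Near $o$, the space $W$ is smooth of dimension $19+g$. Every neighbourhood of $o$ in $W$ contains a non-empty open set $W^\circ$ that is a local analytic chart of a component $\V$ of $\V_{1,\delta}$.
\end{lemma}

\begin{proof}
The tangent space to $|H|$ at $D$ is $H^0(\OO_D(D))=H^0(\omega_D)$. On it, $dt_z$ is evaluation at $z$, up to a non-zero factor. The sections of $\omega_D$ vanishing on $Z$ are the sections of $\omega_C$. As $C$ is connected, they form a space of dimension $g=p-\delta$. So the $dt_z$, $z\in Z$, are independent on $H^0(\omega_D)$, and $W\to B$ is smooth of relative dimension $g$ near $o$.

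In particular $W\to B$ is open. By (K1), there are points $w\in W$ arbitrarily close to $o$ with $\Pic(S_w)=\ZZ H_w$. For these, $H_w$ is ample and the nodal curve $D_w$ is irreducible. The computation above then applies to the set of all nodes of $D_w$, and shows that we can keep the $\delta$ marked nodes while smoothing any others. Thus the open subset of $W$ where $H_w$ is ample and $C_w$ is smooth has $o$ in its closure. Along this subset, the equations $t_z=0$ are those of the universal Severi variety.
\end{proof}

\subsection{The fibre of the moduli map}
Assume $g\geqslant 2$. We call a component of $C$ \emph{essential} if it is not contracted in the stable model of $C$.

\begin{definition}
A partition of the set of components of $C$ into \emph{blocks} is \emph{admissible} if each block forms a connected subcurve of $C$ and contains at most one essential component. The \emph{class} of a block is the sum of its components in $\Pic(S)$. The \emph{rank} of the partition is the rank of the group $\Lambda$ generated by the classes of its blocks.
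\end{definition}

\begin{lemma}\label{lem:fibre}
If all admissible partitions have rank at least $\rho$, then $\V_{1,\delta}$ has a component $\V$ with $\dim\psi(\V)\geqslant g-1+\rho$.
\end{lemma}

\begin{proof}
The stable models of the curves $C_w$ form a family, which defines a holomorphic map $\mu$ from $W$ to the moduli space of stable curves. Let $\Phi$ be the fibre of $\mu$ through $o$, and take $w\in\Phi$ close to $o$.

The curve $C_w$ is obtained by smoothing some nodes of $C$. Its irreducible components specialize to connected subcurves of $C$, which are the blocks of a partition. This partition is admissible. Otherwise two essential components would be joined by a chain of nodes that are all smoothed in $C_w$. The stable model of $C_w$ would then have fewer nodes than that of $C$, contradicting $w\in\Phi$.

The class of each block is the class of a component of $D_w$, so it is algebraic on $S_w$. Therefore, near $o$, the projection $\Phi\to B$ takes values in the union of the finitely many loci $U_\Lambda$ associated with admissible partitions. By (K1), this union has dimension at most $20-\rho$.

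Moreover, all components of $C_w$ are rational, because this is true of its stable model. By (K2), the fibres of $\Phi\to B$ are countable. Hence $\dim_o\Phi\leqslant 20-\rho$, and by semicontinuity the same bound holds for all fibres of $\mu$ near $o$. On the chart $W^\circ$ of Lemma \ref{lem:smoothing} we have $\mu=\psi$, whence $\dim\psi(\V)\geqslant(19+g)-(20-\rho)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $(S,D,Z)$ be a configuration of type $(p,g)$, with $g\geqslant0$. Consider the conditions:
\begin{itemize}
\item[(A)] $g\geqslant2$ and every admissible partition has rank $20$;
\item[(B)] the components of $D$ are linearly independent in $\Pic(S)$, and the dual graph of $C$ contains a connected subgraph of genus $g$ with all valences at most $3$.
\end{itemize}
If {\rm(A)} holds, $\psi$ is generically finite onto its image on a component of $\V_{1,\delta}$. If {\rm(B)} holds, a component of $\V_{1,\delta}$ dominates $\M_g$.
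\end{prop}

\begin{proof}
Under (A), Lemma \ref{lem:fibre} gives $\dim\psi(\V)\geqslant 19+g=\dim\V$.

Assume (B), and first let $g\geqslant2$. The dual graph of $C$ has genus $g$, so it is obtained from the given subgraph by attaching trees. The graph of the stable model is therefore trivalent, and has $2g-2$ vertices. So an admissible partition has at least $2g-2$ blocks, and their classes are independent. Lemma \ref{lem:fibre} gives $\dim\psi(\V)\geqslant 3g-3$.

If $g=1$, take $W$ connected. The holomorphic map $W\to\mathbb P^1$, $w\mapsto j(C_w)$, is infinite at $o$ and finite on $W^\circ$, so it is not constant on $W^\circ$. If $g=0$, we only need $\V_{1,\delta}\neq\emptyset$, which follows from Lemma \ref{lem:smoothing}.
\end{proof}

\section{The Kummer case}\label{S:kummer}

\subsection{Thirty-two rational curves}
Let $k,l\geqslant0$ be integers with $|k-l|\leqslant1$, and let $\tau$ be a root of
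\[
t^2-(2k-2l+1)\,t+(2k+1).
\]
The discriminant is negative, since either $2k-2l+1=\pm1$, or $2k-2l+1=3$ and $k\geqslant1$. So $E:=\mathbb C/\ZZ[\tau]$ is an elliptic curve, and its endomorphisms $\tau$ and $\tau-1$ have degrees
\[
|\tau|^2=2k+1,\qquad |\tau-1|^2=2l+1 .
\]
Modulo $2$ the polynomial is $t^2+t+1$. We may thus identify $E[2]\simeq\ZZ[\tau]/(2)$ with $\FF_4=\{0,1,\zeta,\zeta^2\}$, so that $\tau$ acts as multiplication by $\zeta$.

Let $\widetilde A$ be the blow-up of $A:=E\times E$ along $A[2]=\FF_4^2$, and let $S:=\widetilde A/\{\pm1\}$ be the Kummer surface. It contains sixteen disjoint smooth rational curves $G_{a,b}$, one over each $(a,b)\in\FF_4^2$. For $c\in E[2]$, the four elliptic curves
\begin{equation}\label{eq:lines}
x=c,\qquad y=c,\qquad y=x+c,\qquad y=\tau x+c
\end{equation}
on $A$ are invariant under $-1$. Their strict transforms map to smooth rational curves on $S$, denoted respectively by
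\[
X_c,\qquad Y_c,\qquad \Delta_c,\qquad \Gamma_c .
\]

\begin{lemma}\label{lem:kummer}
The union of these $32$ curves is nodal. Furthermore:
\begin{itemize}
\item[(i)] $G_{a,b}$ meets each of $X_a$, $Y_b$, $\Delta_{a+b}$, $\Gamma_{\zeta a+b}$ once, and meets none of the other curves;
\item[(ii)] the only other intersections between distinct curves are given by $\Gamma_c\cdot Y_{c'}=k$ and $\Gamma_c\cdot\Delta_{c'}=l$, for all $c,c'$;
\item[(iii)] the following classes do not depend on $c$:
\[
F_X:=2X_c+\sum_bG_{c,b},\quad F_Y:=2Y_c+\sum_aG_{a,c},\quad F_\Delta:=2\Delta_c+\sum_aG_{a,a+c};
\]
\item[(iv)] the sixteen $G_{a,b}$, together with any one curve from each of the four families $X,Y,\Delta,\Gamma$, are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
Distinct curves in the same family \eqref{eq:lines} are disjoint. Curves in different families have different constant slopes. So they meet transversally, and their strict transforms cross an exceptional curve at different points. This gives (i). The intersection matrix of the four families on $A$ is
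\[
M=\begin{pmatrix}0&1&1&1\\1&0&1&2k+1\\1&1&0&2l+1\\1&2k+1&2l+1&0\end{pmatrix},
\qquad \det M=(\tau-\bar\tau)^2\neq0 .
\]
Two curves in different families cut out non-parallel lines in $\FF_4^2$, so exactly one of their common points is $2$-torsion. That intersection disappears on $\widetilde A$, and the others are identified in pairs on $S$. This gives (ii). In particular, the twelve curves $X_c,Y_c,\Delta_c$ are pairwise disjoint, as are the four $\Gamma_c$. Hence there are no triple points, and the union is nodal.

Each divisor in (iii) pulls back on $\widetilde A$ to twice the total transform of a curve \eqref{eq:lines}, whose numerical class is independent of $c$. This proves (iii), as numerical and linear equivalence agree on $S$. For (iv), pull a relation back to $\widetilde A$ and push it down to $A$. Since $\det M\neq0$, the relation involves only the $G_{a,b}$, which are disjoint $(-2)$-curves. So it is trivial.
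\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
All the curves we need are subcurves of this union, as the next section will show.

\begin{prop}\label{prop:existence}
Let $p\geqslant2$ and $0\leqslant g\leqslant p$. For suitable $k,l$, the surface $S$ carries a configuration of type $(p,g)$ that satisfies {\rm(A)} if $g\geqslant15$, and one that satisfies {\rm(B)} if $g\leqslant8$.
\end{prop}

Theorem \ref{thm:main} follows at once from Propositions \ref{prop:criterion} and \ref{prop:existence}. \qed

\section{Proof of Proposition \ref{prop:existence}}\label{S:proof}

\subsection*{Case 1: $g\leqslant8$}
Consider the curve
\[
D_0:=\sum_{a\neq0}(X_a+Y_a)+\Delta_0+\Gamma_0+\sum_{a,b\neq0}G_{a,b}.
\]
Let $\mathsf G$ be the graph whose vertices are its $17$ components and whose edges are its nodes on the $G_{a,b}$. Each of the first eight components meets three of the nine $G_{a,b}$. In turn, $G_{a,b}$ meets $X_a$ and $Y_b$, and in addition it meets $\Delta_0$ if $b=a$, or $\Gamma_0$ if $b=\zeta a$. So $\mathsf G$ is connected, has $24$ edges and genus $8$, and all its valences are at most $3$.

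If $p\geqslant8$, take $D:=D_0+\varepsilon G_{0,0}$ with $\varepsilon\in\{0,1\}$. The curve $D_0$ has $3k+l$ nodes that are not edges of $\mathsf G$, and $G_{0,0}\cdot D_0=2$. Hence
\[
p_a(D)=8+3k+l+\varepsilon .
\]
For $j\geqslant0$, the choices $(k,l,\varepsilon)=(j,j,0)$, $(j,j,1)$, $(j,j+1,1)$, $(j+1,j,0)$ give the four values $8+4j,\ldots,11+4j$. So we can arrange $p_a(D)=p$.

If $p\leqslant7$, take $k=l=0$, so that $\mathsf G$ is the dual graph of $D_0$. For $p=7$, let $D:=D_0-G_{1,\zeta^2}$. For $p\leqslant6$, obtain $D$ from $D_0$ by removing $\Gamma_0$ and $6-p$ of the six $G_{a,b}$ with $a\neq b$. Then $D$ is connected of arithmetic genus $p$.

In all cases, the part of $\mathsf G$ supported on $D$ is connected of genus $\min\{p,8\}\geqslant g$. Deleting edges that lie on cycles, one at a time, we reduce it to a connected subgraph of genus $g$ with the same vertices. Let $Z$ consist of all nodes of $D$ that are not edges of this subgraph, except for one node on $G_{0,0}$ if this curve is in $D$. Then $C$ is connected of arithmetic genus $g$, and its graph is as required in (B).

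For $a\neq0$, the curves $G_{a,0}$ and $G_{0,a}$ are not in $D$. The only component of $D$ that meets the former is $X_a$, and the only one that meets the latter is $Y_a$. Thus $D\cdot G_{1,0}=1$, so $D$ is primitive. For the same reason, no $X_a$ or $Y_a$ can occur in a linear relation among the components of $D$. The remaining components are independent by Lemma \ref{lem:kummer}(iv). This proves (B).

\subsection*{Case 2: $g\geqslant15$}
Choose $v\in\{\zeta,\zeta^2\}$ and put $u:=1+v$, so that $\FF_4=\{0,1,u,v\}$. Choose $c\in\FF_4$, and set
\[
O:=\{(0,0),\,(0,1),\,(v,0),\,(1,v)\},
\]
\[
D_0:=\sum_{a\in\FF_4}(X_a+Y_a+\Delta_a)+\sum_{(a,b)\notin O}G_{a,b},\qquad D:=D_0+\Gamma_c .
\]
No point of $O$ has a coordinate equal to $u$. So within $D_0$ the curve $X_u$ is linked to all $Y_a$ and $\Delta_a$, and $Y_u$ is linked to all $X_a$. Hence $D_0$ is connected. It has $24$ components and $36$ nodes, so $p_a(D_0)=13$. The components $X_0$ and $Y_0$ contain two nodes of $D_0$ each, and all the others contain at least three. The class of $D$ is primitive, because $D\cdot X_1=3-2=1$.

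Let $r$ be the number of points $(a,b)\in O$ with $\zeta a+b=c$. By Lemma \ref{lem:kummer},
\[
p_a(D)=12+\Gamma_c\cdot D_0=16+4(k+l)-r .
\]
On $O$, the function $\zeta a+b$ takes the values $0,1,\zeta^2,0$ if $v=\zeta$, and $0,1,1,1$ if $v=\zeta^2$. So $r$ can be any of $0,1,2,3$. Since $k+l$ can be any non-negative integer, we can arrange $p_a(D)=p$.

Let $Z$ consist of $p-g$ of the $p-12$ nodes on $\Gamma_c$. This leaves $g-12\geqslant3$ nodes of $C$ on $\Gamma_c$. Thus $C$ is connected and semistable, and all its components are essential, except possibly $X_0$ and $Y_0$.

Fix an admissible partition, with group $\Lambda$, and write $\equiv$ for congruence modulo $\Lambda\otimes\QQ$ in $\Pic(S)\otimes\QQ$. An essential component is a block by itself unless its block contains a non-essential component that meets it. Consequently
\begin{equation}\label{eq:blocks}
X_a\equiv Y_a\equiv0\ \ (a\neq0),\qquad \Delta_a\equiv0\ \ (a\in\FF_4),\qquad G_{a,b}\equiv0\ \ \big(ab\neq0,\ (a,b)\neq(1,v)\big),
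\end{equation}
since these are essential components disjoint from $X_0\cup Y_0$. The essential components $G_{1,0}$ and $G_{u,0}$ do not meet $X_0$, and cannot both lie in the block of $Y_0$. So one of them is a block. The same argument applies to the two curves $G_{0,u}$ and $G_{0,v}$ meeting $X_0$. Hence
\begin{equation}\label{eq:one}
G_{a,0}\equiv0\ \text{ for some } a\neq0,\qquad G_{0,b}\equiv0\ \text{ for some } b\neq0 .
\end{equation}

Write $[a=b]$ for $1$ if $a=b$ and for $0$ otherwise. By \eqref{eq:blocks} and Lemma \ref{lem:kummer}(iii), for every $a\neq0$ we have
\begin{equation}\label{eq:fibres}
\begin{aligned}
F_X&\equiv G_{a,0}+[a=1]\,G_{1,v},\\
F_Y&\equiv G_{0,a}+[a=v]\,G_{1,v},\\
F_\Delta&\equiv G_{a,0}+G_{0,a}+[a=u]\,G_{1,v}.
\end{aligned}
\end{equation}
Taking $a=1$ and then $a=u$, we find
\[
G_{1,v}\equiv F_X+F_Y-F_\Delta\equiv-G_{1,v},
\]
so $G_{1,v}\equiv0$. Now \eqref{eq:one} and \eqref{eq:fibres} give $F_X\equiv F_Y\equiv0$, then $G_{a,0}\equiv G_{0,a}\equiv0$ for all $a\neq0$, and then $F_\Delta\equiv0$. The expression of $F_\Delta$ in terms of $\Delta_0$ yields $G_{0,0}\equiv0$. Those of $F_X$ and $F_Y$ in terms of $X_0$ and $Y_0$ then yield $X_0\equiv Y_0\equiv0$.

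So $\Lambda\otimes\QQ$ contains all sixteen $G_{a,b}$ and all components of $D_0$. It contains $D$, the sum of all blocks, and hence also $\Gamma_c=D-D_0$. By Lemma \ref{lem:kummer}(iv), $\Lambda$ has rank $20$. This proves (A). \qed

\end{document}
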